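\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\reals}{{\bf R}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{A short proof of the rigidity of constant heat flow
\footnote{AMS classification: 58J35, 35N25, 53C40.\newline
Keywords: constant flow property, isoparametric tubes, wave equation,
Holmgren's theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact Riemannian manifold, initially at temperature $1$, is cooled by
keeping its boundary at temperature $0$. For analytic metrics, Savo proved that
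the heat flow is constant along the boundary at each time if and only if the
manifold is an isoparametric tube. We give a short proof of this theorem. It
needs neither heat asymptotics nor free boundary regularity: their place is
taken by an orthogonal projection and Holmgren's uniqueness theorem. With
Tataru's theorem in place of Holmgren's, the same proof covers all smooth
metrics.
\end{abstract}

\section{Main results}

Prescribing both the values and the normal derivative of a solution on the
boundary of a domain restricts the shape of the domain. The model result is
Serrin's \cite{Ser}: if the solution of
\begin{equation}\label{exit}
\Delta v=1\quad\text{on }\Omega,\qquad v=0\quad\text{on }\bd\Omega
\end{equation}
on a compact Euclidean domain has constant normal derivative, then the domain
is a ball. On other manifolds, even on the round sphere, this condition is much
less rigid \cite{FMW}. Savo \cite{S2,S3} found that its analogue for the heat
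equation leads to a complete geometric characterization on every analytic
manifold. Our purpose is to prove that characterization in a simpler way.

We give the definitions in Section \ref{defs}, describe the existing proof in
Section \ref{earlier}, and state the theorem in Section \ref{result}.

\subsection{The constant flow property}\label{defs}

Throughout, $\Omega$ is a compact, connected Riemannian $n$-manifold with
smooth non-empty boundary, $\nu$ is the inner unit normal, and
$\Delta=-{\rm div}\,\nabla$. We regard $\Omega$ as a domain in a Riemannian
manifold $M$ without boundary. The {\it analytic case} is the one in which $M$
and its metric are real analytic; $\bd\Omega$ is still only assumed smooth. The
temperature $u_t$ is the solution of
\begin{equation}\label{temp}
\bd_tu_t+\Delta u_t=0,\qquad u_0=1,\qquad u_t|_{\bd\Omega}=0\quad(t>0).
\end{equation}

\begin{defi}
$\Omega$ has the {\rm constant flow property} if $\bd_\nu u_t$ is constant on
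$\bd\Omega$ for each $t>0$.
\end{defi}

\begin{defi}\label{tube}
Let $P$ be a closed submanifold of the interior of $\Omega$. We call $\Omega$ a
{\rm smooth tube} of radius $R$ around $P$ if the exponential map is a
diffeomorphism from the set of normal vectors to $P$ of length at most $R$ onto
$\Omega$. The tube is {\rm isoparametric} if each equidistant
$\{\dist(\cdot,P)=s\}$, $0<s\leq R$, has constant mean curvature with respect
to the normal pointing towards $P$.
\end{defi}

In \cite{S3} smooth tubes are introduced through the smoothness of the
equidistants, and the notion is used (Section 2.1 there) in the form just
given. The submanifold $P$ is the {\it soul} of the tube. Neither $\bd\Omega$
nor the equidistants need be connected; a constant function takes the same
value on all components.

\subsection{Some comments on earlier work}\label{earlier}

Shklover \cite{Shk} proved the constant flow property for spherical domains
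bounded by a connected isoparametric hypersurface. Savo \cite{S3} extended this
to all isoparametric tubes by averaging over the equidistants.

The opposite implication is the difficult one, and its proof in \cite{S2,S3}
has three stages. First, all normal derivatives of the mean curvature of the
parallel hypersurfaces are shown to be constant on $\bd\Omega$. This takes up
most of \cite{S2}, and relies on the complete small-time expansion of the heat
flow \cite{S1} and on identities for Hankel determinants. Second, the
regularity theorem of Kinderlehrer and Nirenberg \cite{KN} makes $\bd\Omega$
analytic, and Taylor series show that the solution $v$ of \eqref{exit} depends
only on the distance to $\bd\Omega$. Third, the cut locus of $\bd\Omega$ is
shown to be a submanifold, using the Morse index theorem (as in Wang
\cite{Wan}), invariance of domain and the Hessian of $v$.

We know of no other proof. The later papers \cite{S4} and \cite{CP} apply the
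theorem, in both cases for analytic metrics.

\subsection{Main result}\label{result}

\begin{thm}\label{main}
$\Omega$ has the constant flow property if and only if it is an isoparametric
tube around a smooth, compact, connected submanifold.
\end{thm}

In the analytic case this is the main theorem of \cite{S3}, and we derive it
from textbook results alone. Analyticity is used at a single point, to apply
Holmgren's theorem. For a smooth metric one quotes at that point the deeper
theorem of Tataru; the resulting extension appears to be new.

Here is the idea. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto
the closed span of the Dirichlet eigencomponents of the function $1$. If the
flow is constant, applying $\Pi$ to a function that vanishes on $\bd\Omega$
replaces its normal derivative by the mean value. So, as long as a wave has not
reached the boundary, its projection has zero Cauchy data there. We deduce that
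$\Pi$ is the projection onto the functions of the distance to $\bd\Omega$. This
replaces the first two stages above. For the third, we exhibit the soul as the
image of a smooth retraction.

The combination of finite propagation speed with unique continuation is
borrowed from the boundary control method of Belishev and Kurylev
\cite{Bel,BK,KKL}. From \cite{S3} we keep the averaging over equidistants, and
the use of $v$ and its Hessian to study the soul. The principle that a set with
smooth squared distance function is a submanifold is due to Poly and Raby
\cite{PR}. No result of \cite{S1,S2,S3} or \cite{Wan} is assumed.

\subsection{Organization of the paper}

Section \ref{first} shows that isoparametric tubes have constant flow, and
Section \ref{second} proves the converse. The Appendix contains the proofs of
two known lemmas. We always write
$$
\rho=\dist(\cdot,\bd\Omega),\qquad R=\max\rho,\qquad
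\Phi(r,y)=\exp_y(r\nu(y))\quad(y\in\bd\Omega).
$$
Where $\rho$ is smooth, $\Delta\rho$ is $n-1$ times the mean curvature of its
level sets.

\section{The heat flow of an isoparametric tube is constant}\label{first}

\begin{thm}\label{firsthalf}
Every isoparametric tube has the constant flow property.
\end{thm}

\begin{proof}
By the Gauss lemma, the geodesics normal to $P$ meet $\bd\Omega$ orthogonally.
So the radius of the tube is $R$, and $\Phi$ is smooth on
$[0,R]\times\bd\Omega$ and maps $[0,R)\times\bd\Omega$ diffeomorphically onto
$\Omega\setminus P$, with $\rho(\Phi(r,y))=r$. In these coordinates the volume
element is $\theta\,dr\,dy$, where $\theta(0,y)=1$ and
$\bd_r\log\theta=-\Delta\rho$. As the tube is isoparametric, $\theta$ does not
depend on $y$.

Let $a_t(r)$ be the mean of $u_t(\Phi(r,y))$ over $y\in\bd\Omega$, and put
$z_t=u_t-a_t\circ\rho$. For $t>0$ this function is Lipschitz and vanishes on
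$\bd\Omega$. Both $z_t$ and $\bd_rz_t$ have zero mean in $y$ for each $r$, so
they are $L^2$-orthogonal to all functions of $\rho$. Therefore
$$
\frac12\frac{d}{dt}\int_\Omega z_t^2=\int_\Omega z_t\,\bd_tu_t
=-\int_\Omega\scal{\nabla z_t}{\nabla u_t}
=-\int_\Omega\abs{\nabla z_t}^2\leq0 .
$$
The same orthogonality gives $\|z_t\|_{L^2}\leq\|u_t-1\|_{L^2}$, which tends to
$0$ as $t\to0$. Hence $z_t=0$, and $\bd_\nu u_t=a_t'(0)$ is constant.
\end{proof}

\section{Rigidity of manifolds with constant flow}\label{second}

\begin{thm}\label{secondhalf}
If $\Omega$ has the constant flow property, then $P=\rho^{-1}(R)$ is a smooth,
compact, connected submanifold, and $\Omega$ is an isoparametric tube around
it.
\end{thm}

Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of
$\Omega$. Write $1=\sum_j\phi_j$ in $L^2(\Omega)$, where $\phi_j$ (possibly
zero) lies in the eigenspace of $\lambda_j$. Let $\chi_r$ denote the
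characteristic function of $\{\rho>r\}$, and also the operator of
multiplication by it. We compare two closed subspaces of $L^2(\Omega)$:
$$
\cH=\overline{\rm span}\,\{\phi_j:j\geq1\},\qquad
\cR=\overline{\rm span}\,\{\chi_r:0\leq r\leq R\}.
$$
Every element of $\cR$ agrees almost everywhere with a function of $\rho$. Let
$\Pi$ be the orthogonal projection onto $\cH$. The proof has four steps.

\medskip

{\bf Step 1.} {\it $\Pi$ commutes with every $\chi_r$, and $\cR\subseteq\cH$.}

\medskip

{\bf Step 2.} {\it $\cH=\cR$.}

\medskip

{\bf Step 3.} {\it The distance to $P$ is $R-\rho$. It is smooth on
$\Omega\setminus P$, where its level sets have constant mean curvature.}

\medskip

{\bf Step 4.} {\it $P$ is a connected submanifold and $\Omega$ is a smooth tube
around it.}

\subsection{Some preliminary results}

The facts in this subsection hold on every $\Omega$.

\smallskip

{\it Normal coordinates} (see \cite[Section 2.1]{KKL}). The cut distance
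$c:\bd\Omega\to(0,R]$ is continuous. The map $\Phi$ sends $\{0\leq r\leq c(y)\}$
onto $\Omega$, with $\rho(\Phi(r,y))=r$, and it sends $\{0\leq r<c(y)\}$
diffeomorphically onto an open set of full measure. In particular the level
sets of $\rho$ have measure zero, so $r\mapsto\chi_rf$ is continuous in
$L^2(\Omega)$ for each $f\in L^2(\Omega)$.

\smallskip

{\it The Dirichlet Laplacian} (see \cite{Tay}). It is self-adjoint on
$\cD=H^2\cap H^1_0$, its graph norm is equivalent to the $H^2$ norm, and its
inverse $G$ is compact and positive definite on $L^2(\Omega)$. If $f$ lies in
the domain of all its powers, then $w_t=\cos(t\sqrt\Delta)f$ is a smooth
solution on $\reals\times\Omega$ of the wave equation
\begin{equation}\label{wave}
\bd_t^2w+\Delta w=0 .
\end{equation}
Waves have finite speed: $w_t$ is supported within distance $\abs t$ of the
support of $f$.

\smallskip

{\it Uniqueness across a non-characteristic hypersurface.}

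\begin{thm}[Holmgren, Tataru]\label{holmgren}
Let $w$ be a smooth solution of \eqref{wave} near a point $m\in\reals\times M$,
and let $\varphi$ be a smooth function with
$\abs{\bd_t\varphi}<\abs{\nabla_x\varphi}$ at $m$. If $w$ vanishes on
$\{\varphi<\varphi(m)\}$ near $m$, then $w$ vanishes in a neighborhood of $m$.
\end{thm}

In the analytic case this is Holmgren's theorem \cite[Theorem 5.3.1]{Hor}; for
smooth metrics it is proved in \cite{Tat}. Both are presented in \cite{LL}. We
use it through the following standard consequence, proved in Appendix
\ref{appuc}.

\begin{lemma}\label{uc}
Let $w$ be a smooth solution of \eqref{wave} on $(-r,r)\times\{\rho<r\}$, with
$w=\bd_\nu w=0$ on $(-r,r)\times\bd\Omega$. Then $w(0,\cdot)=0$ on
$\{\rho<r\}$.
\end{lemma}

The last fact is also standard (see \cite{BJ}), and is proved in Appendix
\ref{appret}.

\begin{lemma}\label{retract}
Let $N$ be a connected manifold without boundary and $\pi:N\to N$ a smooth map
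with $\pi\circ\pi=\pi$. Then $\pi(N)$ is a connected embedded submanifold.
\end{lemma}

\subsection{Proof of Step 1}

From now on $\Omega$ has the constant flow property. For $t>0$ the series
$u_t=\sum_je^{-\lambda_jt}\phi_j$ converges absolutely in $C^1(\Omega)$. Hence,
for all $y,y'\in\bd\Omega$,
$$
\sum_je^{-\lambda_jt}\big(\bd_\nu\phi_j(y)-\bd_\nu\phi_j(y')\big)=0
\qquad(t>0).
$$
All coefficients vanish, since the first non-zero term would dominate as
$t\to\infty$. So each $\bd_\nu\phi_j$ is constant, as already observed in
\cite{S2}. The expansion of any $f\in\cH\cap\cD$ in the $\phi_j$ converges in
$H^2$, so $\bd_\nu f$ is constant too. Green's formula gives its value:
\begin{equation}\label{flux}
\bd_\nu f=\frac1{\abs{\bd\Omega}}\int_\Omega\Delta f
\qquad\text{for all }f\in\cH\cap\cD .
\end{equation}
This is the only consequence of the hypothesis that we need.

The projection $\Pi$ maps each eigenspace into itself, so it commutes with all
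functions of the Dirichlet Laplacian and preserves their domains. It also
preserves integrals, because $\Pi1=1$.

Fix $0<r<R$ and $f\in C_c^\infty(\{\rho>r\})$, and put
$w_t=\cos(t\sqrt\Delta)f$. Then $\Pi w_t=\cos(t\sqrt\Delta)\Pi f$ is a smooth
solution of \eqref{wave} that vanishes on $\bd\Omega$. If $\abs t<r$, then $w_t$
vanishes near $\bd\Omega$, so
$$
\int_\Omega\Delta\Pi w_t=\int_\Omega\Pi\Delta w_t=\int_\Omega\Delta w_t=0,
$$
and \eqref{flux} gives $\bd_\nu\Pi w_t=0$. By Lemma \ref{uc}, $\Pi f=0$ on
$\{\rho<r\}$.

Such functions $f$ are dense in the range of $\chi_r$, hence
$\Pi\chi_r=\chi_r\Pi\chi_r$. The right-hand side is self-adjoint, so
$\Pi\chi_r=\chi_r\Pi$. This also holds for $\chi_0=1$ and $\chi_R=0$. Applying
both sides to the function $1$, we find $\chi_r\in\cH$. \qed

\subsection{Proof of Step 2}

We must show that $\cK=\cH\cap\cR^\perp$ is zero. The self-adjoint operator
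$\chi_r$ preserves $\cR$, and by Step 1 it preserves $\cH$. So it preserves
$\cK$.

Let $f\in\cK$, $0<r<R$, and $h=G(\chi_rf)$. Then $h\in\cH\cap\cD$, and
$\int_\Omega\Delta h=\int_\Omega\chi_rf=0$ because $f\perp\cR$. By
\eqref{flux}, $h=\bd_\nu h=0$ on $\bd\Omega$. On $\{\rho<r\}$ the function $h$
is harmonic, and smooth up to $\bd\Omega$ by elliptic regularity. It is thus a
time-independent solution of \eqref{wave} there, and Lemma \ref{uc} gives $h=0$
on $\{\rho<r\}$. In terms of the $L^2$ inner product,
\begin{equation}\label{sym}
(G\chi_rf,g)=(G\chi_rf,\chi_rg)\qquad\text{for all }f,g\in\cK .
\end{equation}
Let $T:\cK\to\cK$ be $G$ followed by the orthogonal projection onto $\cK$. This
operator is compact, self-adjoint and positive definite. The right-hand side of
\eqref{sym} is symmetric in $f$ and $g$, so $T\chi_r$ is self-adjoint on $\cK$,
that is, $T\chi_r=\chi_rT$.

If $\cK\neq0$, then $T$ has an eigenspace $E$ with $0<\dim E<\infty$, and each
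$\chi_r$ restricts to a projection of $E$. The trace of $\chi_r|_E$ is an
integer and depends continuously on $r$. But it equals $\dim E$ for $r=0$ and
$0$ for $r=R$, a contradiction. \qed

\subsection{Proof of Step 3}

The solution $v=G1$ of \eqref{exit} is smooth and belongs to $\cH=\cR$. By
Fubini's theorem, $v(\Phi(r,y))=v(\Phi(r,y'))$ for almost all $(r,y,y')$ in the
open set $0<r<\min\{c(y),c(y')\}$. By continuity this holds whenever
$0\leq r\leq\min\{c(y),c(y')\}$. Choosing $y_0$ with $c(y_0)=R$, we obtain
$$
v=\psi\circ\rho\quad\text{on all of }\Omega,
$$
where $\psi(r)=v(\Phi(r,y_0))$ is smooth on $[0,R]$.

Let $0\leq r<R$. The function $v$ is strictly superharmonic on $\{\rho>r\}$ and
equals $\psi(r)$ on the boundary of this set, so $v>\psi(r)$ inside. That
boundary is smooth near $\Phi(r,y_0)$, and Hopf's lemma at this point gives
$\psi'(r)>0$.

It follows that $P$ is the set where $v$ is maximal, and that
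$\rho=\psi^{-1}\circ v$ is smooth on $\Omega\setminus P$. There
$\abs{\nabla\rho}=1$ and
$$
1=\Delta v=-\psi''\circ\rho+(\psi'\circ\rho)\,\Delta\rho ,
$$
so the level sets of $\rho$ are smooth and have constant mean curvature.

Put $\delta=R-\rho$. On $\Omega\setminus P$ we have
$\nabla\delta=-\nabla v/\abs{\nabla v}$. The integral curves of a unit gradient
field are geodesics; those of $\nabla\delta$ run from $P$ to $\bd\Omega$, by
compactness. Thus
\begin{equation}\label{flow}
\delta\big(\exp_x(s\nabla\delta(x))\big)=\delta(x)+s
\qquad\text{for }x\notin P,\quad-\delta(x)\leq s\leq R-\delta(x).
\end{equation}
Taking $s=-\delta(x)$ gives $\dist(x,P)\leq\delta(x)$. Equality holds because
$\delta$ is $1$-Lipschitz and vanishes on $P$. \qed

\subsection{Proof of Step 4}

We first show that $\delta^2$ is smooth on all of $\Omega$. Fix $p\in P$. The
Hessian of $v$ at $p$ has trace $-1$, so it has a unit eigenvector $\xi$ with
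eigenvalue $-\mu<0$. As $\nabla v$ vanishes on $P$, along the geodesic
$\sigma(t)=\exp_p(t\xi)$ we have
$$
\nabla v(\sigma(t))=-\mu t\,\sigma'(t)+O(t^2).
$$
Hence $\sigma(t)\notin P$ for small $t>0$, and $\nabla\delta(\sigma(t))\to\xi$
as $t\to0^+$. Put $x=\sigma(t)$ in \eqref{flow} and let $t\to0^+$: we get
$\delta(\sigma(s))=s$ for small $s\geq0$. The same applies to $-\xi$, so
$$
\psi(R-\abs s)=v(\sigma(s))\qquad\text{for small }\abs s .
$$
The left-hand side is even. The right-hand side is smooth, with second
derivative $-\mu$ at $0$. Every smooth even function can be written $F(s^2)$
with $F$ smooth near $0$ (Whitney \cite{Whi}), and here $F'(0)=-\mu/2\neq0$. So
$v=\psi(R-\delta)=F(\delta^2)$ wherever $\delta$ is small. Therefore
$\delta^2=F^{-1}\circ v$ is smooth near the whole of $P$.

Now consider the geodesics
$$
\gamma_x(t)=\exp_x\Big(-\frac t2\,\nabla(\delta^2)(x)\Big),\qquad0\leq t\leq1,
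$$
which depend smoothly on $x\in\Omega$. If $x\in P$, then $\gamma_x$ is
constant. Otherwise, by \eqref{flow}, it is a shortest path from $x$ to $P$. So
$\pi(x)=\gamma_x(1)$ is a smooth retraction of $\Omega$ onto $P$. By Lemma
\ref{retract}, applied to the interior of $\Omega$, the compact set $P$ is a
connected submanifold.

Finally, put $J(x)=-\gamma_x'(1)$. Shortest paths to $P$ meet it orthogonally,
so $J$ is a smooth map from $\Omega$ to the normal bundle of $P$, which is also
an $n$-manifold. We have $\abs J=\delta$ and $\exp\circ J={\rm id}$; in
particular $J$ is an embedding. Let $B$ be the set of normal vectors of length
less than $R$. The image of the interior of $\Omega$ is open, and it equals
$J(\Omega)\cap B$, so it is also closed in $B$. As $B$ is connected, this image
is $B$. Hence $J$ is a diffeomorphism of $\Omega$ onto $\overline B$, with
inverse $\exp$. \qed

\medskip

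Steps 3 and 4 prove Theorem \ref{secondhalf}. Together with Theorem
\ref{firsthalf}, this proves Theorem \ref{main}.

\section{Appendix}

\subsection{Proof of Lemma \ref{uc}}\label{appuc}

Near $\bd\Omega$, equation \eqref{wave} expresses the second normal derivative
of $w$ through derivatives of lower normal order. By induction, all derivatives
of $w$ vanish on $(-r,r)\times\bd\Omega$. So $w$ remains a smooth solution when
extended by zero to $(-r,r)\times(M\setminus\Omega)$.

Suppose that $w(0,x_0)\neq0$ with $\rho(x_0)<r$. Choose $\epsilon>0$ with
$\rho(x_0)+\epsilon<r$, and define on $\reals\times\Omega$
$$
\ell(t,x)=\rho(x)+\sqrt{t^2+\epsilon^2}.
$$
The set $\{\ell\leq\ell(0,x_0)\}$ is a compact subset of
$(-r,r)\times\{\rho<r\}$. Hence the restriction of $\ell$ to the support of $w$
attains its minimum, at a point $m=(t_1,x_1)$.

Since $\rho$ may not be smooth at $x_1$, we use Calabi's device of an upper
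barrier. There is a smooth function $b$ near $x_1$ in $M$ with
$\abs{\nabla b}=1$, $b(x_1)=\rho(x_1)$, and $b\geq\rho$ at points of $\Omega$.
If $x_1\in\bd\Omega$, take the signed distance to $\bd\Omega$. Otherwise take
$b=\rho(q)+\dist(q,\cdot)$, where $q\neq x_1$ is close to $x_1$ on a shortest
path from $x_1$ to $\bd\Omega$.

Put $\varphi(t,x)=b(x)+\sqrt{t^2+\epsilon^2}$. Then
$\abs{\bd_t\varphi}<1=\abs{\nabla_x\varphi}$, and on the support of $w$ near $m$
we have $\varphi\geq\ell\geq\ell(m)=\varphi(m)$. By Theorem \ref{holmgren}, $w$
vanishes near $m$. This is impossible, as $m$ lies in its support. \qed

\subsection{Proof of Lemma \ref{retract}}\label{appret}

The set $Q=\pi(N)$ is connected, and $\pi$ fixes each of its points. For
$p\in Q$ the differential $d\pi_p$ is a projection, so its rank equals its
trace. By continuity this rank is a constant $k$ on $Q$. Since
$d\pi_x=d\pi_{\pi(x)}\circ d\pi_x$, the rank is at most $k$ everywhere; by lower
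semicontinuity it equals $k$ near $Q$. The constant rank theorem gives each
$p\in Q$ an open neighborhood $U$ such that $\pi(U)$ is an embedded
$k$-dimensional submanifold. Then so is $Q\cap U=\pi(U)\cap U$. \qed

\begin{thebibliography}{FMW}
\small

\bibitem[Bel]{Bel} M. I. Belishev, {\it An approach to multidimensional inverse
problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem[BK]{BK} M. I. Belishev and Y. V. Kurylev, {\it To the reconstruction
of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial
Differential Equations 17 (1992), 767--804.

\bibitem[BJ]{BJ} T. Br\"ocker and K. J\"anich, {\it Introduction to
Differential Topology}, Cambridge University Press, 1982.

\bibitem[CP]{CP} L. Cavallina and A. Pinamonti, {\it A discrete-time
overdetermined problem for the heat equation}, arXiv:2604.20430.

\bibitem[FMW]{FMW} M. M. Fall, I. A. Minlend and T. Weth, {\it Serrin's
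overdetermined problem on the sphere}, Calc. Var. Partial Differential
Equations 57 (2018).

\bibitem[H]{Hor} L. H\"ormander, {\it Linear Partial Differential Operators},
Springer, 1963.

\bibitem[KKL]{KKL} A. Katchalov, Y. Kurylev and M. Lassas, {\it Inverse
Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem[KN]{KN} D. Kinderlehrer and L. Nirenberg, {\it Regularity in free
boundary problems}, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977), 373--391.

\bibitem[LL]{LL} C. Laurent and M. L\'eautaud, {\it Lectures on unique
continuation for waves}, arXiv:2307.02155.

\bibitem[PR]{PR} J.-B. Poly and G. Raby, {\it Fonction distance et
singularit\'es}, Bull. Sci. Math. (2) 108 (1984), 187--195.

\bibitem[S1]{S1} A. Savo, {\it Asymptotics of the heat flow on a manifold with
smooth boundary}, Comm. Anal. Geom. 12 (2004), 671--702.

\bibitem[S2]{S2} A. Savo, {\it Heat flow, heat content and the isoparametric
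property}, Math. Ann. 366 (2016), 1089--1136; arXiv:1406.2835.

\bibitem[S3]{S3} A. Savo, {\it Geometric rigidity of constant heat flow}, Calc.
Var. Partial Differential Equations 57 (2018); arXiv:1709.03447.

\bibitem[S4]{S4} A. Savo, {\it On the heat content functional and its critical
domains}, arXiv:2010.05860.

\bibitem[Se]{Ser} J. Serrin, {\it A symmetry problem in potential theory},
Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem[Sh]{Shk} V. E. Shklover, {\it Schiffer problem and isoparametric
hypersurfaces}, Rev. Mat. Iberoamericana 16 (2000), 529--569.

\bibitem[Tat]{Tat} D. Tataru, {\it Unique continuation for solutions to PDE's;
between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial
Differential Equations 20 (1995), 855--884.

\bibitem[Tay]{Tay} M. E. Taylor, {\it Partial Differential Equations I}, second
edition, Springer, 2011.

\bibitem[Wa]{Wan} Q.-M. Wang, {\it Isoparametric functions on Riemannian
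manifolds. I}, Math. Ann. 277 (1987), 639--646.

\bibitem[Wh]{Whi} H. Whitney, {\it Differentiable even functions}, Duke Math.
J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
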